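# Spin of the $P_{cs}(4459)$ and mass of its partner from $\Xi_c^{(*)}\bar D^{(*)}$ and $\Xi_c'\bar D^{(*)}$ interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular models disagree on the spin of the $P_{cs}(4459)$ and on the order of the two $\Xi_c\bar D^*$ states. We derive inequalities for the six coupled S-wave channels which hold to all orders in the interaction. For every potential with heavy quark spin symmetry, the closed-channel $1/2^-$ level lies above the lowest $3/2^-$ state by at least half of the difference between the $3/2^-$ and $\Xi_c\bar D$ binding energies, for differences up to 40 MeV. The factor $1/2$ cannot be raised to $0.56$. In the contact theory with a monopole regulator, the bound extends to the complex pole if the $\Xi_c'\bar D$ channel binds and a weak condition on the $\Xi_c\bar D$ attraction holds. With the $P_{cs}(4338)$ at threshold, a $1/2^-$ assignment of the $P_{cs}(4459)$ then requires an unobserved $3/2^-$ state at or below 4439.6 MeV. If the $P_{cs}(4459)$ is the lowest $3/2^-$ state, its partner cannot be lighter than 4472.3 MeV.

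## I. INTRODUCTION

The LHCb Collaboration found evidence for the $P_{cs}(4459)$ in the $J/\psi\Lambda$ spectrum at $4458.8\pm2.9^{+4.7}_{-1.1}$ MeV [1]. The data also allow two peaks, at $4454.9\pm2.7$ and $4467.8\pm3.7$ MeV. Later, LHCb observed the $P_{cs}(4338)$ within 2 MeV of the $\Xi_c\bar D$ threshold [2], and Belle reported evidence for a peak at $4471.7\pm4.8\pm0.6$ MeV [3]. The spins of the structures below the $\Xi_c\bar D^*$ threshold have not been measured.

Zhu, Song and He solved a six-channel one-boson-exchange model and related the $P_{cs}(4459)$ to the $3/2^-$ state, with the $1/2^-$ state about 12 MeV higher [4]. Peng *et al.* had traced this order to the coupling with the $\Xi_c'\bar D$ and $\Xi_c^*\bar D$ channels [5]. They kept two channels for each spin and estimated a splitting of 5–15 MeV. The same order was used or obtained in Refs. [6,7].

Other studies reached different conclusions. The $1/2^-$ state is the lighter one in a chiral effective theory [8] and in a three-channel fit to the LHCb spectrum [9]. An extension of Ref. [4] attributed the peak mainly to the $1/2^-$ state [10], and a recent Born–Oppenheimer analysis allows either spin [11]. These results rest on particular couplings or on a restricted set of channels.

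In the current work, we keep all six channels of Ref. [4] in S wave and bound the splitting without fitting the couplings. The mechanism is the one identified in Ref. [5]. Using the wave function of one system as a trial function for others is familiar from hadron mass inequalities [12], and the open channels are treated by Feshbach projection [13]. The new ingredient is a set of trial states which ties together three levels: the $\Xi_c\bar D$ state and the two $\Xi_c\bar D^*$ states. To our knowledge, the resulting inequalities have not been given before.

Section II sets up the interaction and the trial states. Section III contains the closed-channel bound, its extension to poles, and the consequences for the observed peaks. Section IV is a summary.

## II. Theoretical frame

### A. Relevant spin structures

We consider isospin zero and measure energies in MeV from the $\Xi_c\bar D^*$ threshold at 4478.0 MeV. The thresholds $T_i$ are those of Ref. [4]:

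| $\Xi_c\bar D$ | $\Xi_c'\bar D$ | $\Xi_c\bar D^*$ | $\Xi_c^*\bar D$ | $\Xi_c'\bar D^*$ | $\Xi_c^*\bar D^*$ |
|---|---|---|---|---|---|
| $-\Delta$ | $m-\Delta$ | $0$ | $m+\delta-\Delta$ | $m$ | $m+\delta$ |

Here $\Delta=141.4$, $\delta=67.2$ and $m=109.4$. The S-wave Hamiltonian is

$$H=\frac{p^2}{2\mu}+V+T, \tag{1}$$

with $T={\rm diag}(T_i)$ and a common reduced mass $\mu$. The potential $V$ is Hermitian, short ranged and independent of both heavy quark spins. It may be local or nonlocal.

Let $\ell$ be the total light spin, and $j$ the spin obtained by adding the anticharm quark. The charm quark is added last to give $J$. We use the following states.

- $t_0=\Xi_c\bar D$ and $t_1=\Xi_c\bar D^*$ have $\ell=1/2$ and $j=0,1$.
- $d$ is a sextet baryon with a $\bar D$, and has $j=1$.
- $s_j$, with $j=0,1,2$, is a sextet baryon with a $\bar D^*$.

The states $s_0$ and $s_2$ have $\ell=1/2$ and $3/2$. For $j=1$, the sextet states with $\ell=1/2$ and $3/2$ are, respectively,

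$$u=\frac{d+\sqrt2\,s_1}{\sqrt3},\qquad v=\frac{\sqrt2\,d-s_1}{\sqrt3}. \tag{2}$$

With suitable phases, the physical sextet channels are

$$
\begin{aligned}
J=\tfrac12:&\quad \Xi_c'\bar D=d,\quad \Xi_c'\bar D^*=\frac{\sqrt2 s_1+s_0}{\sqrt3},\quad \Xi_c^*\bar D^*=\frac{s_1-\sqrt2 s_0}{\sqrt3},\\
J=\tfrac32:&\quad \Xi_c^*\bar D=d,\quad \Xi_c'\bar D^*=\frac{s_1+\sqrt5 s_2}{\sqrt6},\quad \Xi_c^*\bar D^*=\frac{\sqrt5 s_1-s_2}{\sqrt6}.
\end{aligned} \tag{3}
$$

By spin symmetry, $p^2/2\mu+V$ conserves $\ell$ and $j$ and depends only on $\ell$. It acts as the same $2\times2$ operator $h_{1/2}$ on $(t_0,s_0)$ and on $(t_1,u)$, and as one operator $h_{3/2}$ on $v$ and $s_2$.

We define $B_{3/2}\ge0$ and $B_0\ge0$ by

$$\inf H\big|_{J=3/2}=-B_{3/2},\qquad \inf H\big|_{J=1/2}=-\Delta-B_0. \tag{4}$$

Thus $B_0$ is the binding energy below the $\Xi_c\bar D$ threshold. Each quantity vanishes if the corresponding bound state is absent.

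One always has $B_0\le B_{3/2}$. To see this, split any $J=1/2$ state into its $j=1$ and $j=0$ parts. Form one $J=3/2$ state with the same $j=1$ amplitudes, and another by placing the $j=0$ amplitudes on $(t_1,u)$. The total norm and the total expectation value of $p^2/2\mu+V$ are unchanged. Since $\delta<\Delta$, the expectation value of $T$ rises by at most $\Delta$ per unit norm, which proves the claim. We set

$$b=\min(B_{3/2}-B_0,\ 40~{\rm MeV})\ge0. \tag{5}$$

### B. Contact interaction

For the complex poles we use the leading-order contact interaction [5], with the monopole form factor $f\propto1/(p^2+\beta^2)$ [14]:

$$V=C\,|f\rangle\langle f|,\qquad C_{\ell=1/2}=\begin{pmatrix}-A&w\\ w&-A_{1/2}\end{pmatrix},\qquad C_{\ell=3/2}=-A_{3/2}. \tag{6}$$

The form factor is normalized so that

$$\langle f|(p^2/2\mu-E)^{-1}|f\rangle=\frac1{D(\kappa)},\qquad D(\kappa)=(\beta+\kappa)^2,\qquad \kappa=\sqrt{-2\mu E}. \tag{7}$$

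We take any $\beta\ge0.5$ GeV and $\mu\le1.15$ GeV. The diagonal $\Xi_c'\bar D$ attraction is $A'=(A_{1/2}+2A_{3/2})/3$. The four real couplings are arbitrary except for two conditions.

- **(i)** The $\Xi_c'\bar D$ interaction binds in a single-channel calculation: $A'=(\beta+\gamma')^2$ with $\gamma'\ge0$.
- **(ii)** The single-channel $\Xi_c\bar D$ interaction has a bound state, or a virtual state within $\bar B=52$ MeV of threshold: $A\ge(\beta-\bar\kappa)^2$ with $\bar\kappa=\sqrt{2\mu\bar B}$.

Condition (i) follows from flavor SU(3) if the $P_c(4312)$ is a single-channel $\Sigma_c\bar D$ bound state [5]. Both channels bind in the single-channel calculation of Ref. [4].

### C. Trial states

Between the $\Xi_c'\bar D$ and $\Xi_c\bar D^*$ thresholds, a general state in the closed $J=1/2$ channels is

$$\psi=a\,|t_1\rangle+x\,|s_1\rangle+y\,|s_0\rangle, \tag{8}$$

where $a,x,y$ are functions of momentum. Let $h[\cdot]$ denote an expectation value. By Eq. (2),

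$$\langle\psi|p^2/2\mu+V|\psi\rangle=h_{1/2}[F]+h_{1/2}[G]+h_{3/2}[x/\sqrt3], \tag{9}$$

with $F=(a,\sqrt{2/3}\,x)$ and $G=(0,y)$.

Choose $\lambda=0.28$ and $\rho=1-2\lambda^2=0.8432$, and define

$$
\begin{aligned}
\phi_1&=\frac a{\sqrt2}|t_1\rangle+\Big(\frac x{\sqrt3}+\lambda y\Big)|u\rangle+\frac x{\sqrt3}|v\rangle &&(J=3/2),\\
\phi_2&=\sqrt\rho\,y\,|u\rangle &&(J=3/2),\\
\phi_0&=\frac a{\sqrt2}|t_0\rangle+\Big(\frac x{\sqrt3}-\lambda y\Big)|s_0\rangle &&(J=1/2).
\end{aligned} \tag{10}
$$

Their $\ell=1/2$ parts are $F/\sqrt2\pm\lambda G$ and $\sqrt\rho\,G$. By the parallelogram identity, their expectation values of $p^2/2\mu+V$ add up to Eq. (9) for every $V$. Their squared norms add up to that of $\psi$.

The $v$ component of $\phi_1$ has the opposite sign to that of $\psi$. This costs no interaction energy, but it moves most of the sextet amplitude into the light $\Xi_c^*\bar D$ channel. Indeed, the $d$ and $s_1$ amplitudes of $\phi_1$ are

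$$X_d=\frac{1+\sqrt2}{3}x+\frac{\lambda}{\sqrt3}y,\qquad X_s=\frac{\sqrt2-1}{3}x+\sqrt{\tfrac23}\,\lambda y. \tag{11}$$

Only the thresholds remain to be compared. For a function $q$, give channel $i$ the weight $q(T_i+e_1)$ in $\psi$, $q(T_i+e_3)$ in $\phi_{1,2}$, and $q(T_i+\Delta+e_0)$ in $\phi_0$. The weighted squared norm of $\psi$ minus those of the trial states has the density

$$\Big[q(e_1)-\frac{q(e_0)+q(e_3)}2\Big]|a|^2+S_q,\qquad S_q=S_{xx}|x|^2+S_{yy}|y|^2+2S_{xy}\,{\rm Re}\,x^*y. \tag{12}$$

Equations (3), (10) and (11) give

$$
\begin{aligned}
S_{xx}&=\frac{2q_1+q_2}3-\frac{3+2\sqrt2}9q_d-\frac{3-2\sqrt2}9q_s-\frac{q_0}3,\\
S_{yy}&=\frac{q_1+2q_2}3-\frac{1-\lambda^2}3(q_d+2q_s)-\lambda^2q_0,\\
S_{xy}&=\frac{\sqrt2}3(q_1-q_2)-\frac{\lambda}{3\sqrt3}\big[(1+\sqrt2)q_d+(2-\sqrt2)q_s-3q_0\big],
\end{aligned} \tag{13}
$$

where

$$
\begin{aligned}
q_1&=q(109.4+e_1),\qquad q_2=q(176.6+e_1),\qquad q_d=q(35.2+e_3),\\
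q_s&=\tfrac16\big[q(109.4+e_3)+5q(176.6+e_3)\big],\\
q_0&=\tfrac13\big[q(250.8+e_0)+2q(318.0+e_0)\big].
\end{aligned}
$$

Adding a constant to $q$ leaves Eq. (12) unchanged.

## III. Results and discussions

### A. Closed-channel results

**Result 1.** *For every potential in Eq. (1) and every normalized closed-channel state $\psi$,*

$$\langle\psi|H|\psi\rangle\ \ge\ -B_{3/2}+\frac b2. \tag{14}$$

To prove this, take $q(E)=E$ and $(e_0,e_1,e_3)=(B_{3/2}-b,\ B_{3/2}-b/2,\ B_{3/2})$. The $|a|^2$ term of Eq. (12) vanishes, and we obtain the identity

$$
\begin{aligned}
\langle\psi|H+B_{3/2}-b/2|\psi\rangle={}&\sum_{n=1,2}\langle\phi_n|H+B_{3/2}|\phi_n\rangle\\
&+\langle\phi_0|H+\Delta+B_{3/2}-b|\phi_0\rangle+\int d^3p\;S_q .
\end{aligned} \tag{15}
$$

The three expectation values on the right are nonnegative by Eq. (4), because $B_{3/2}-b\ge B_0$. From Eq. (13), the matrix of $S_q$ is

$$\begin{pmatrix}7.318-b/6&6.308-0.1617\,b\\ 6.308-0.1617\,b&18.590-0.4216\,b\end{pmatrix}. \tag{16}$$

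Its diagonal entries are positive for $0\le b\le40$. Its determinant is $96$ at $b=0$ and $1.1$ at $b=40$. The matrix is affine in $b$, so it is positive definite on the whole interval. This proves Eq. (14).

*The constant is nearly optimal.* Choose $V$ such that $h_{1/2}$ and $h_{3/2}$ each have one low eigenstate, with a common radial function and with energies $\epsilon<0$ and $\epsilon-20$. Let the first have a small sextet amplitude $\eta$. Send the orthogonal $\ell=1/2$ combination to high energy, and decouple all other radial functions.

Second-order perturbation theory in $\eta$, with Eqs. (2) and (3), gives

$$
\begin{aligned}
-B_0-\epsilon&=\eta^2\Big(295.6-\frac{18.29^2}{144.0}\Big)=293.3\,\eta^2,\\
-B_{3/2}-\epsilon&=\eta^2\Big[122.0-(61.38,\,20.45)\begin{pmatrix}58.6&14.46\\14.46&100.6\end{pmatrix}^{-1}\binom{61.38}{20.45}\Big]=57.4\,\eta^2 .
\end{aligned}
$$

The closed-channel state with $y=0$ and $x/a\simeq\sqrt{3/2}\,\eta$ has energy $\epsilon+(197.7-10)\eta^2$. It lies above the $3/2^-$ state by $0.552\,(B_{3/2}-B_0)$. The factor $1/2$ in Eq. (14) therefore cannot be replaced by $0.56$.

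*The order survives exact kinematics.* Replace $p^2/2\mu+T$ by the sum of the relativistic energies $\omega$ of the two hadrons, with physical masses. At each momentum the channel energies have the same structure as before, with

$$\frac{\Delta(p)}{\delta(p)}=\frac{m_{D^*}^2-m_D^2}{m_{\Xi_c^*}^2-m_{\Xi_c'}^2}\;\frac{\omega_{\Xi_c^*}+\omega_{\Xi_c'}}{\omega_{D^*}+\omega_D}\ \ge\ 1.56 .$$

Use two $J=3/2$ trial states. The first has $(4F+3G)/5$ on $(t_1,u)$ and $x/\sqrt3$ on $v$. The second has $(4G-3F)/5$ on $(t_1,u)$. Together they have the same norm and potential energy as $\psi$, and their total $s_1$ density is

$$n_s=\tfrac15|x|^2+\tfrac23|y|^2-\tfrac{2\sqrt6}{15}{\rm Re}\,x^*y\ \le\ |x|^2+|y|^2 .$$

The energy density of $\psi$ exceeds theirs by

$$\frac\delta3|x-\sqrt2y|^2+(\Delta-\delta)(|x|^2+|y|^2)-\Big(\Delta-\frac\delta6\Big)n_s .$$

This expression is nondecreasing in $\Delta$. At $\Delta=3\delta/2$ it equals $\delta\,[\frac{17}{30}|x|^2+\frac5{18}|y|^2-0.508\,{\rm Re}\,x^*y]\ge0$. Hence no closed-channel $1/2^-$ level lies below the bottom of the $3/2^-$ spectrum.

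### B. Coupled-channel results and position of poles

The physical $1/2^-$ state decays to $\Xi_c\bar D$ and $\Xi_c'\bar D$, and these channels also shift its mass. We now control this shift for the interaction of Sec. II B.

Consider any $J=1/2$ pole $z=-B_{1/2}-i\Gamma/2$ with $0<B_{1/2}<32$ MeV and $0\le\Gamma\le75$ MeV, on the sheet adjacent to the physical region. On this sheet the closed channels have ${\rm Re}\,\kappa_i>0$. The open channels have $\kappa=-ik$, with $k=k_r-ik_i$ and $k_r>k_i\ge0$. A prime refers to $\Xi_c'\bar D$.

**Result 2.** *Under conditions (i) and (ii), every such pole satisfies*

$$B_{1/2}\le B_{3/2}-\frac b2. \tag{17}$$

*For $B_{3/2}<52$ MeV, the stronger bound*

$$M_{1/2}-M_{3/2}\ \ge\ \frac b2+\Big(\frac{\gamma'}{2k_r'}+\frac{k_r'}{4\beta}\Big)\Gamma' \tag{18}$$

*holds, where $\Gamma'\ge0$ is the $\Xi_c'\bar D$ contribution to the width.*

For $B_{3/2}\ge52$, Eq. (17) is immediate from $B_{1/2}<32$ and $b\le40$. It remains to prove Eq. (18).

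The two open channels have different $j$ and do not couple to each other. Eliminating them, and taking the expectation value in the normalized closed-channel part $\psi$ of the resonance, gives the exact equation

$$z=\langle\psi|H|\psi\rangle+|\xi|^2\sigma+|\xi'|^2\sigma', \tag{19}$$

$$\sigma=\frac1{A-(\beta-ik)^2},\qquad \sigma'=\frac1{A'-(\beta-ik')^2}.$$

Here $\xi f$ and $\xi' f$ are the components of $V\psi$ in the open channels. In particular $\xi=w\langle f|y\rangle$, and $\Gamma'=-2|\xi'|^2\,{\rm Im}\,\sigma'$. Both denominators have nonzero imaginary parts, so $\psi$ cannot vanish.

*The $\Xi_c'\bar D$ channel.* From $2k_r'k_i'=\mu\Gamma$ we have $k_i'\le\sqrt{\mu\Gamma/2}<\beta$, so ${\rm Im}\,\sigma'<0$. Condition (i) gives $A'-(\beta-k_i')^2\ge2\gamma'(\beta-k_i')$. Therefore

$$\frac{{\rm Re}\,\sigma'}{-2\,{\rm Im}\,\sigma'}=\frac{A'-(\beta-k_i')^2+k_r'^2}{4(\beta-k_i')k_r'}\ \ge\ \frac{\gamma'}{2k_r'}+\frac{k_r'}{4\beta}. \tag{20}$$

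This channel can only push the pole upward.

*The $\Xi_c\bar D$ channel.* Its shift may be negative, but it is compensated by the $\phi_2$ term of Eq. (15). Let $h_T=p^2/2\mu-A|f\rangle\langle f|$. By Eq. (4), $h_T\ge-B_{3/2}>-\bar B$.

Apply Eq. (4) to the state $\phi_2+\sqrt\rho\,\tau|t_1\rangle$, with $\tau=-\xi(h_T+\bar B)^{-1}f$. Using $B_{3/2}<\bar B$, we find

$$\langle\phi_2|H+B_{3/2}|\phi_2\rangle\ \ge\ \frac{\rho|\xi|^2}{D(\bar\kappa)-A}\ \ge\ \frac{\rho|\xi|^2}{4\beta\bar\kappa}, \tag{21}$$

where the last step is condition (ii). On the other hand, $|{\rm Re}(1/Z)|\le1/(2|{\rm Im}Z|)$ gives

$${\rm Re}\,\sigma\ \ge\ -\frac1{4(\beta-k_i)k_r}. \tag{22}$$

The pole is more than 109.4 MeV above the $\Xi_c\bar D$ threshold, so $k_r^2>2\mu\cdot109.4$. It follows that $\bar\kappa/k_r<0.690$ and $k_i=\mu\Gamma/2k_r<0.172\,\beta$. Thus

$$\rho\,(1-k_i/\beta)>0.698>\bar\kappa/k_r,$$

and the sum of the $\phi_2$ term and $|\xi|^2{\rm Re}\,\sigma$ is nonnegative. The real part of Eq. (19), together with Eqs. (15) and (20), now gives Eq. (18).

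For the observed binding energies the bound can be sharpened, because the trial states need not have the same radial shape as $\psi$.

**Result 3.** *Suppose in addition that $B_{3/2}\le30$ MeV. With energies in MeV, let $q(E)=\theta\sqrt E+E$ and $\theta=\beta\sqrt{2/\mu}>20$. Then*

$$q(B_{1/2})\le\tfrac12\big[q(B_0)+q(B_{3/2})\big]. \tag{23}$$

*In the zero-range limit this becomes $2\sqrt{B_{1/2}}\le\sqrt{B_0}+\sqrt{B_{3/2}}$.*

For the proof we use the numbers $\alpha_i=\langle f|\psi_i\rangle$ in place of the wave functions. The pole equation is $N(z)\alpha=0$, where

$$N(z)=C+{\rm diag}\,D(\kappa_i),\qquad \kappa_i^2=2\mu(T_i-z).$$

Insert $\psi_i=\alpha_iD(\kappa_i)(p^2/2\mu+T_i-E)^{-1}f$ into Eq. (4). This shows that $N(-B_{3/2})\ge0$ for $J=3/2$ and $N(-\Delta-B_0)\ge0$ for $J=1/2$, with threshold cases obtained by continuity. At these real energies $E$, one has $D(\kappa_i)=\beta^2+2\mu q(T_i-E)$. At the pole, the closed channels satisfy

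$${\rm Re}\,D(\kappa_i)\ge\beta^2+2\mu q(T_i+B_{1/2}),$$

because ${\rm Re}\,\kappa_i\ge\sqrt{{\rm Re}\,\kappa_i^2}$.

Now read $a,x,y$ in Eqs. (8) and (10) as components of $\alpha$. Eliminating the open channels produces the same two terms as in Eq. (19), with $\xi=wy$. Equation (21) holds for the form $N$, with $\tau=-\xi/[D(\bar\kappa)-A]$. Hence the open channels and the three trial states together contribute a nonnegative amount, and

$$0\ \ge\ \Big[q(B_{1/2})-\frac{q(B_0)+q(B_{3/2})}2\Big]|a|^2+S_q, \tag{24}$$

where $S_q$ is evaluated at $(e_0,e_1,e_3)=(B_0,B_{1/2},B_{3/2})$.

Suppose that Eq. (23) fails. Since $q$ is increasing and convex as a function of $\sqrt E$, and $B_0\le B_{3/2}$,

$$B_{1/2}>\tfrac14\big(\sqrt{B_0}+\sqrt{B_{3/2}}\big)^2\ge\tfrac14(3B_0+B_{3/2}).$$

The form $S_q$ increases with $e_1$, so it suffices to show that it is positive definite for $e_1=(3e_0+e_3)/4$ and $0\le e_0\le e_3\le30$.

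Put $n=|x|^2+|y|^2$. The sextet weight of $\phi_0$ is at most $(1/3+\lambda^2)n<0.412\,n$, so that of $\phi_1$ and $\phi_2$ together is at least $0.588\,n$. The derivative $\dot q$ is positive and decreasing, and $\dot q(109.4)\le1.375\,\dot q(206.6)$. With $e_1$ tied to $e_0$ and $e_3$ in this way,

$$
\begin{aligned}
\partial S_q/\partial e_0&\ge\big[0.75\,\dot q(206.6)-0.412\,\dot q(250.8)\big]n\ge0,\\
\partial S_q/\partial e_3&\le\big[0.25\,\dot q(109.4)-0.588\,\dot q(206.6)\big]n\le0 .
\end{aligned}
$$

The minimum is therefore at $(e_0,e_1,e_3)=(0,7.5,30)$. There Eq. (13) gives the matrix

$$\theta\begin{pmatrix}0.513&-0.015\\-0.015&0.255\end{pmatrix}+\begin{pmatrix}-5.182&1.458\\1.458&-1.558\end{pmatrix}. \tag{25}$$

The first matrix is positive definite. At $\theta=20$ the sum has diagonal entries $5.1$ and $3.5$ and off-diagonal entry $1.2$, so it is positive definite for all $\theta\ge20$. The right side of Eq. (24) is then strictly positive. This contradiction proves Eq. (23).

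*Condition (i) cannot simply be dropped.* Set $A_{1/2}=A_{3/2}=0$ and let $h_T$ have a shallow bound state. At second order in $w$, Eqs. (2) and (3) show that $M_{1/2}-M_{3/2}$ is a positive multiple of

$${\rm Re}\Big[D^{-1}_{\Xi_c^*\bar D}-D^{-1}_{\Xi_c'\bar D}+D^{-1}_{\Xi_c^*\bar D^*}-D^{-1}_{\Xi_c'\bar D^*}\Big]
=-\frac{2}{\beta^3}\big(\kappa_{\Xi_c^*\bar D}+\kappa_{\Xi_c^*\bar D^*}-\kappa_{\Xi_c'\bar D^*}\big)+O(\beta^{-4}).$$

This is negative for large $\beta$. Spin symmetry alone therefore does not fix the order of the poles. By Result 1, a reversed order requires a downward shift from the open channels.

### C. The spin of the $P_{cs}(4459)$ and the mass of its partner

We identify the lowest $J=1/2$ level with the $P_{cs}(4338)$. Its position suggests $B_0\simeq0$, and we also give results for $B_0=2$ MeV. Central experimental masses are used.

Suppose first that the $P_{cs}(4459)$ has $J=1/2$, so that $B_{1/2}=19.2$ MeV. For these values of $B_0$, Eq. (17) requires

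$$M_{3/2}\le4439.6~{\rm MeV}+B_0. \tag{26}$$

No such state has been reported. Unless it exists, the $P_{cs}(4459)$ cannot be a $1/2^-$ pole of this theory. Similarly, assigning $1/2^-$ and $3/2^-$ to the lower and upper LHCb peaks would require a further $3/2^-$ state at or below 4434.9 MeV for $B_0=0$.

Suppose instead that the observed peak is the lowest $3/2^-$ state. The bounds on its partner are listed in Table I. Equation (23) is weakest at the smallest $\theta$, so we use $\theta=20$, which covers every $\beta\ge0.5$ GeV.

**Table I.** Lower bounds on the mass of a $1/2^-$ pole between the $\Xi_c'\bar D$ and $\Xi_c\bar D^*$ thresholds, in MeV.

| $M_{3/2}$ | $B_0$ | From Eq. (17) | From Eq. (23) |
|---|---|---|---|
| 4458.8 | 0 | 4468.4 | 4472.3 |
| 4458.8 | 2 | 4467.4 | 4469.1 |
| 4454.9 | 0 | 4466.4 | 4471.0 |
| 4454.9 | 2 | 4465.4 | 4467.6 |

With the single-peak mass, the splitting is at least 13.5 MeV for $B_0=0$ and at least 10.3 MeV for $B_0=2$ MeV. The $P_{cs}(4338)$ thus removes the lower half of the range estimated in Ref. [5]. The Belle peak is compatible with all the bounds within its uncertainty. The upper LHCb peak lies about one standard deviation below the bound of Eq. (23) for $B_0=0$. Once both masses are measured, Eq. (18) also becomes an upper limit on the $\Xi_c'\bar D$ width.

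These statements concern the six-channel S-wave theory. Tensor forces, spin symmetry breaking in $V$, and the $\Lambda_c\bar D_s^{(*)}$, $J/\psi\Lambda$ and $\eta_c\Lambda$ channels are not included. The bounds in Table I assume a common reduced mass, and Results 2 and 3 are proved for the monopole regulator. The model of Ref. [4] contains higher partial waves and is outside this class, although all four sets of its coupled-channel poles satisfy Eq. (17). The fit of Ref. [9], which has the opposite order, contains the $\Xi_c'\bar D$ channel without its spin partner $\Xi_c^*\bar D$, and is also outside the class.

## IV. Summary

We have derived inequalities among the $\Xi_c\bar D$ state and the two $\Xi_c\bar D^*$ states with all six S-wave channels coupled. For any potential with heavy quark spin symmetry, the closed-channel $1/2^-$ level lies at least $b/2$ above the lowest $3/2^-$ state, and the coefficient is within about 10% of the best possible one. In the contact theory, under conditions (i) and (ii), the same bound holds for the complex pole at any coupling strength. It is strengthened by the $\Xi_c'\bar D$ width and by the relation between binding momenta in Eq. (23).

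Within this theory, the $3/2^-$ assignment of the $P_{cs}(4459)$ proposed in Refs. [4,5] no longer depends on estimated couplings. It follows from the position of the $P_{cs}(4338)$, provided that no $3/2^-$ state exists at or below about 4440 MeV. For $B_0$ between 0 and 2 MeV, a $1/2^-$ partner below threshold must then be heavier than 4469–4472 MeV. A $1/2^-$ state established clearly below this range would point to dynamics beyond the contact theory considered here.
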